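\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}

\title{Coloring minor-free graphs with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the graphs $F$ for which the chromatic number of $H$-minor-free graphs with no subgraph $F$ can be approximated in polynomial time with an additive error independent of $H$. Unless $\text{P}=\text{NP}$, they are exactly the bipartite graphs. The case $F=K_3$ answers a question of Dvo\v{r}\'ak and Kawarabayashi. For $F=K_{a,b}$, we give an algorithm with error $a+1$, and we prove that this is optimal whenever $a\ge 2$ and $b$ is large in terms of $a$. An error of $a$ is unavoidable already for $b=a$, even if all odd cycles up to any fixed length are forbidden as well.
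\end{abstract}

Graphs in this paper are finite and have no loops or parallel edges. A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$. We write $\chi(G)$ for the chromatic number of $G$, $\tw(G)$ for its tree-width, and $[k]$ for $\{1,\ldots,k\}$. An algorithm approximates the chromatic number with \emph{error} $\alpha$ if it returns an integer $c$ such that $\chi(G)\le c\le\chi(G)+\alpha$.

For every fixed graph $H$, the vertices of an $H$-minor-free graph $G$ can be split into two sets inducing subgraphs of bounded tree-width~\cite{devos}. Demaine, Hajiaghayi and Kawarabayashi~\cite{dhk} used this to color $G$ with at most $2\chi(G)$ colors in polynomial time. Additive approximations whose error depends on $H$ are also known~\cite{kdh,dk}. Under a connectivity assumption, Dvo\v{r}\'ak and Thomas~\cite{dt} decide colorability exactly when the number of colors is large enough in terms of $H$.

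Thomas conjectured that the error can be made independent of $H$. Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} refuted this, assuming $\text{P}\ne\text{NP}$, and went on to ask whether the conjecture can be saved by forbidding a subgraph. To state their results, let $\alpha(F)$ be the least integer $\alpha\ge0$ such that for every graph $H$, some polynomial-time algorithm approximates the chromatic number of $F$-free $H$-minor-free graphs with error $\alpha$. If there is no such integer, let $\alpha(F)=\infty$. They proved that $\alpha(K_4)=\infty$ unless $\text{P}=\text{NP}$, by excluding approximation factors below $4/3$. On the other hand, they showed that $\alpha(K_{a,b})\le a+4$ for $a\le b$, and in particular that $\alpha(C_4)\le 6$. They left open whether $\alpha(K_3)$ is finite.

We answer this question, and we find the right error for complete bipartite graphs. We begin with the upper bound.

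\begin{theorem}\label{thm-alg}
Let $a\le b$ be positive integers and let $H$ be a graph. Every $K_{a,b}$-free $H$-minor-free graph $G$ can be properly colored with at most $\chi(G)+a+1$ colors in polynomial time.
\end{theorem}

The error cannot be lowered even by one.

\begin{theorem}\label{thm-exact}
For every integer $a\ge 2$, there exist integers $b$, $k$ and $h$ such that it is NP-hard to distinguish between $\chi(G)\le k$ and $\chi(G)\ge k+a+1$ for $K_{a,b}$-free $K_h$-minor-free graphs $G$.
\end{theorem}

If we give up one color, then we can take $b=a$, make $k$ almost as small as $a$, and avoid short odd cycles.

\begin{theorem}\label{thm-odd}
For all integers $a\ge 2$, $k\ge a+4$ and $g\ge 4$, there exists an integer $h$ such that it is NP-hard to distinguish between $\chi(G)\le k$ and $\chi(G)\ge k+a$ for $K_{a,a}$-free $K_h$-minor-free graphs $G$ with no odd cycle of length at most $g$.
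\end{theorem}

Together, these theorems give the following classification.

\begin{corollary}\label{cor-main}
Suppose that $\text{P}\neq\text{NP}$.
\begin{itemize}
\item[\textrm{(a)}] The value $\alpha(F)$ is finite if and only if $F$ is bipartite.
\item[\textrm{(b)}] If $F$ is not bipartite, then for all $1\le\beta<2$ and $\delta\ge 0$ there is a graph $H$ such that no polynomial-time algorithm returns a number between $\chi(G)$ and $\beta\chi(G)+\delta$ for all $F$-free $H$-minor-free graphs $G$.
\item[\textrm{(c)}] If $2\le a\le b$, then $\alpha(K_{a,b})\in\{a,a+1\}$. For each $a\ge2$, the value is $a+1$ for all sufficiently large $b$.
\end{itemize}
\end{corollary}

For (b), apply Theorem~\ref{thm-odd} with $g\ge|V(F)|$ and $a=k-4$, where $k\ge6$ satisfies $\beta k+\delta<2k-4$. Part (a) follows, since every bipartite graph is a subgraph of some $K_{a,b}$. Part (c) is immediate from the three theorems. We do not determine which of the two values in (c) occurs for small $b$. For example, $\alpha(C_4)$ is either $2$ or $3$.

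Theorem~\ref{thm-alg} is proved in Section~\ref{sec-alg}. Section~\ref{sec-complex}, which can be read independently, contains the reductions for Theorems~\ref{thm-exact} and~\ref{thm-odd}.

\section{Algorithm}\label{sec-alg}

As in~\cite{dk}, we split the graph into a part of bounded tree-width, which is colored optimally, and a part which needs few colors. In~\cite{dk}, the second part is assembled from planar graphs. We show that forests suffice. They are found inside alternate breadth-first layers, in the spirit of Baker's method~\cite{baker}.

We use the standard notions of a tree decomposition, its torsos, and a clique-sum. Recall that the tree-width of a clique-sum is at most the maximum tree-width of the summands, and that a clique-sum of $K_h$-minor-free graphs is $K_h$-minor-free.

\subsection{Embedded graphs}

We first consider a single layer of a planar graph.

\begin{lemma}\label{lemma-outer}
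Given an outerplanar graph $G$, we can find in polynomial time a set $X\subseteq V(G)$ such that $G-X$ is a forest and every induced cycle of $G$ has at most three vertices in $X$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. A vertex of degree at most one can be deleted, so assume that $G$ has an end-block $B$ which is $2$-connected. There is an induced cycle $Z\subseteq B$ with an edge $uv$ such that all vertices of the path $Z-\{u,v\}$ have degree two in $G$. This is clear if $B$ is a cycle. Otherwise, the weak dual of $B$ is a tree with at least two leaves, and since $B$ contains at most one cutvertex of $G$, one of the leaves gives such a cycle.

Apply induction to the graph obtained by deleting the path $Z-\{u,v\}$, and add one vertex of this path to the resulting set. A cycle meeting the path contains all of it, and thus meets $X$. The only induced cycle meeting the path is $Z$, and it has at most three vertices in $X$.
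\end{proof}

In the next lemma, $O$ stands for a layer, $\rho$ for the earlier layers, and $D$ for the components formed by the later ones.

\begin{lemma}\label{lemma-layer}
Fix an integer $g\ge0$. Let $G$ be a graph of Euler genus at most $g$ whose vertex set is partitioned into a vertex $\rho$, its neighborhood $O$, and an independent set $D$. We can find in polynomial time a set $F\subseteq O$ inducing a forest such that every vertex of $D$ has at most $17g+3$ neighbors in $O\setminus F$.
\end{lemma}
\begin{proof}
We may delete the vertices of $D$ of degree at most three. In particular, $G$ is then connected.

Suppose first that $G$ is drawn in the plane. For each $z\in D$, join every two neighbors that are consecutive around $z$, unless they are already adjacent. The resulting graph $G^+$ is planar, and $G^+[O]$ is outerplanar because $\rho$ is adjacent to all of $O$. The cycle through the neighbors of $z$ is induced. Indeed, this cycle, a chord and $z$ would contain a $K_4$ minor with all branch sets meeting $O$, and $\rho$ would extend it to a $K_5$ minor. Hence Lemma~\ref{lemma-outer} applied to $G^+[O]$ gives a set $F=O\setminus X$ which misses at most three neighbors of each $z\in D$.

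If $G$ is not planar, find a $2$-cell embedding in a surface of Euler genus at most $g$~\cite{mohar}, and a breadth-first spanning tree rooted at $\rho$. By the tree-cotree decomposition~\cite{cotree}, we can find at most $g$ edges such that the union $K$ of these edges and of the tree paths from their ends to $\rho$ has just one face, and this face is an open disk. The tree has depth at most two, so $K$ has at most $5g$ edges and at most $2g$ vertices in $O$.

Cut the surface along $K$. We obtain a graph in a closed disk, in which each $v\in V(K)$ is replaced by $\deg_K(v)\le5g$ copies on the boundary. Delete the copies of the vertices of $O\cap V(K)$, and identify the copies of $\rho$ outside the disk. The planar case applies to the resulting graph and gives a set $F\subseteq O\setminus V(K)$, which induces a forest in $G$. Each $z\in D$ is represented by at most $5g$ vertices of the planar graph. Thus it has at most $3\cdot 5g+2g$ neighbors in $O\setminus F$.
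\end{proof}

We also need the following bound.

\begin{lemma}[Eppstein~\cite{eppstein}]\label{lemma-radius}
The tree-width of a connected graph is bounded by a function of its Euler genus and its radius.
\end{lemma}

\subsection{Vortices}

Let $G=G_0\cup G_1\cup\ldots\cup G_m$, where $G_1,\ldots,G_m$ are pairwise vertex-disjoint. For $i\ge1$, we call $G_i$ a \emph{vortex of depth at most $p$} if the vertices of $G_0\cap G_i$ are ordered as $v_1,\ldots,v_t$, and $G_i$ has a path decomposition with $t$ bags of size at most $p$ whose $j$-th bag contains $v_j$. The sequence $v_1,\ldots,v_t$ is its \emph{boundary}.

We say that $G$ is \emph{$p$-almost embedded} if $m\le p$, the graphs $G_1,\ldots,G_m$ are such vortices, and $G_0$ is drawn in a surface of Euler genus at most $p$ as follows. There are $m$ disjoint closed disks, and the $i$-th of them meets the drawing exactly in the boundary of $G_i$, which appears in order along its boundary circle.

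\begin{lemma}[{Dvo\v{r}\'ak and Thomas~\cite[Lemma 10]{dt}; see also~\cite{dh}}]\label{lemma-vortex}
Let $G=G_0\cup G_1\cup\ldots\cup G_m$, where $G_1,\ldots,G_m$ are disjoint vortices of depth at most $p$. If the boundary of each vortex, in order, is a path in $G_0$, then $\tw(G)\le p(\tw(G_0)+1)-1$.
\end{lemma}

\begin{lemma}\label{lemma-forest}
For every integer $p\ge1$, there exists an integer $w$ as follows. Given a $p$-almost embedded graph $G$, we can find in polynomial time a set $F\subseteq V(G)$ such that $G[F]$ is a forest and $\tw(G-F)\le w$.
\end{lemma}
\begin{proof}
By adding edges along the disks, we may assume that the boundary of each vortex is a path in $G_0$. Let $G'$ be obtained from $G$ by adding a vertex $\rho$ adjacent to all vertices of the vortices, and to one vertex in each component of $G$ that meets no vortex. Let $G'_0$ consist of $G_0$, $\rho$, and the edges between them. The edges from $\rho$ to the boundaries can be drawn using at most $p$ new handles, and its other edges in $G'_0$ are bridges. Since Euler genus is additive over blocks, $G'_0$ has Euler genus at most $g=4p$. Let $c=17g+3$.

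Let $V_i$ be the set of vertices at distance $i$ from $\rho$ in $G'$. The vortices lie in $V_1$, and every vertex of $G_0$ has the same distance from $\rho$ in $G'_0$ as in $G'$. For even $i\ge0$, let $\DD_i$ be the set of components of $G'[\bigcup_{j>i}V_j]$. For $D\in\DD_i$, let $N(D)\subseteq V_i$ be the set of vertices outside $D$ with a neighbor in $D$.

For each even $i\ge2$, contract in $G'_0$ the layers preceding $V_i$ to a single vertex, and each member of $\DD_i$ to a vertex. Lemma~\ref{lemma-layer} applied to this minor gives a set $F_i\subseteq V_i$. Let $F$ be the union of these sets. There are no edges between distinct even layers, so $G[F]$ is a forest. Moreover,
$$|N(D)\setminus F|\le c\qquad\text{for all even $i\ge0$ and all $D\in\DD_i$.}$$

For $D\in\DD_i$, let
$$B_D=\bigl(N(D)\cup(V(D)\cap(V_{i+1}\cup V_{i+2}))\bigr)\setminus F.$$
Obtain $G_D$ from $G'[B_D]$ by adding a clique on $N(D)\setminus F$, and a clique on $N(D')\setminus F$ for each $D'\in\DD_{i+2}$ contained in $D$. Then $G'-F$ is a clique-sum of the graphs $G_D$, so it remains to bound their tree-width.

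Let $M_i$ be obtained from $G'$ by contracting the layers preceding $V_i$, if any, to a vertex, and each $D'\in\DD_{i+2}$ to a vertex $z_{D'}$. For $i\ge2$, this is a minor of $G'_0$ of radius at most four. The graph $M_0$ consists of a minor of $G'_0$ of radius at most three, the vortices, and some further edges at $\rho$. By Lemmas~\ref{lemma-radius} and~\ref{lemma-vortex}, each $M_i$ has a tree decomposition with bags of size at most some $w'$ depending only on $p$.

In every bag, replace each vertex $z_{D'}$ by the set $N(D')\setminus F$. The bags containing a given vertex still form a subtree, because $z_{D'}$ is adjacent to all of $N(D')$. Now restrict the bags to $B_D$ and add $N(D)\setminus F$ to all of them. This gives a tree decomposition of $G_D$ with bags of size at most $cw'+c$.
\end{proof}

\subsection{Structure theorem}

We use the following form of the theorem of Robertson and Seymour~\cite{rs}. For the algorithmic statement, see~\cite{dhk,gkr}.

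\begin{theorem}\label{thm-structure}
For every graph $H$, there exists an integer $p$ such that every $H$-minor-free graph has a tree decomposition with the following properties. Adjacent bags share at most $p$ vertices, and each torso $G_t$ contains a set $A_t$ of at most $p$ vertices such that $G_t-A_t$ is $p$-almost embedded. The decomposition, the sets $A_t$ and the almost-embeddings can be found in polynomial time.
\end{theorem}

The forbidden subgraph is used only in the next lemma. As in~\cite{dk}, it ensures that few vertices have many neighbors in a given small set.

\begin{lemma}\label{lemma-partition}
For every graph $H$ and positive integers $a\le b$, there exists an integer $w^*$ as follows. Given a $K_{a,b}$-free $H$-minor-free graph $G$, we can find in polynomial time a set $C\subseteq V(G)$ such that $G[C]$ is $a$-degenerate and $\tw(G-C)\le w^*$.
\end{lemma}
\begin{proof}
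Take the decomposition of Theorem~\ref{thm-structure} and root its tree. For a node $t$, let $Z_t$ consist of $A_t$ and the vertices that the bag of $t$ shares with the bag of its parent. Let $S_t$ be the set of vertices of $G_t$ that are adjacent in $G$ to at least $a$ vertices of $Z_t$. Since $|Z_t|\le2p$ and $G$ is $K_{a,b}$-free, we have $|S_t|\le(b-1)\binom{2p}{a}$.

Let $F_t$ be given by Lemma~\ref{lemma-forest} for $G_t-A_t$. Put $C_t=F_t\setminus(Z_t\cup S_t)$ and $C=\bigcup_t C_t$. Then
$$\tw(G_t-C_t)\le w+2p+(b-1)\binom{2p}{a}.$$
The graph $G-C$ is a clique-sum of the graphs $G_t-C$, so it satisfies the same bound.

If $v\in C_t$, then $t$ is the node nearest to the root whose bag contains $v$. In particular, the sets $C_t$ are disjoint. Order them so that ancestors precede descendants, and order each forest $G[C_t]$ so that every vertex has at most one earlier neighbor in it. Any other earlier neighbor of $v\in C_t$ belongs to $Z_t$, and there are at most $a-1$ of those since $v\notin S_t$. Hence $G[C]$ is $a$-degenerate.
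\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Find the set $C$ of Lemma~\ref{lemma-partition}. Since $G-C$ has bounded tree-width, dynamic programming~\cite{ap} colors it with $\chi(G-C)\le\chi(G)$ colors. Color $G[C]$ greedily with $a+1$ further colors.
\end{proof}

\section{Complexity}\label{sec-complex}

Both reductions use a variant of the tree-like product of Dvo\v{r}\'ak and Kawarabayashi~\cite{dk}, in which we limit the number of edges from a vertex to the earlier levels.

Consider a rooted forest with $\ell$ levels. Each node $p$ carries a graph called its \emph{piece}, and the pieces are vertex-disjoint. Each non-root node \emph{selects} a vertex, or the two ends of an edge, in the piece of its parent. The \emph{anchors} of $p$ are the vertices selected by $p$ and by its ancestors. A \emph{$d$-stack of height $\ell$} is obtained from the union of the pieces by joining each vertex to at most $d$ anchors of its node. The added edges are called \emph{links}, and we say that the vertex is \emph{linked to} these anchors.

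\begin{lemma}\label{lemma-stack}
Let $T$ be a $d$-stack of height $\ell$.
\begin{itemize}
\item[\textrm{(a)}] If all pieces are $K_h$-minor-free, then $T$ is $K_{h+2\ell}$-minor-free.
\item[\textrm{(b)}] If all pieces have maximum degree at most $\Delta$, then $T$ is $K_{d+1,b}$-free for $b>(d+1)(\Delta+d)$.
\end{itemize}
\end{lemma}
\begin{proof}
Join each piece completely to a clique on its at most $2\ell$ anchors. The resulting graphs are $K_{h+2\ell}$-minor-free, and $T$ is a subgraph of their clique-sum. This gives (a).

For (b), let $X$ be a set of $d+1$ vertices and let $y$ be adjacent to all of them. There is $x\in X$ to which $y$ is not linked. Then either $xy$ is an edge of a piece or $x$ is linked to $y$. Each $x\in X$ has at most $\Delta+d$ such neighbors $y$.
\end{proof}

A \emph{position} is a sequence of pieces, with their links, along a path starting at a root, together with a selection in each of them. The selected vertices are the anchors of the position. We allow the empty position.

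We define a stack by saying which pieces and links are \emph{allowed} after a given position. The roots correspond to the choices allowed after the empty position. A node above the last level has one child for each selection in its piece and each choice allowed after the resulting position. In our reductions, the height and the number of allowed choices are bounded by constants, and the pieces have polynomial size. Hence the stack can be built in polynomial time.

\subsection{Complete bipartite subgraphs}

We start from a version of planar $3$-colorability that survives the deletion of an independent set. Let $P$ be a graph each of whose edges demands either equal or different values at its ends. A \emph{solution} of $P$ is a map $V(P)\to[3]$ meeting all the demands.

\begin{lemma}\label{lemma-robust}
For planar graphs $P$ of maximum degree at most $8$ with such demands, it is NP-hard to distinguish between the following cases:
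\begin{itemize}
\item[\textrm{(i)}] $P$ has a solution;
\item[\textrm{(ii)}] there is no independent set $Z$ such that $P-Z$ has a solution.
\end{itemize}
\end{lemma}
\begin{proof}
Deciding $3$-colorability of plane graphs $G$ of maximum degree four is NP-complete~\cite{gjs}. Replace each vertex of $G$ by a wheel with a rim of length eight, all of whose edges demand equality. Assign pairwise disjoint rim edges to the edges at that vertex, in their cyclic order. For $uv\in E(G)$, let $u_1u_2$ and $v_1v_2$ be the two rim edges assigned to it. Add the path $u_1v_1u_2v_2$, with the names chosen so that the graph stays planar, and let its three edges demand different values.

A $3$-coloring of $G$ gives a solution of the resulting graph $P$. Conversely, suppose that $Z$ is independent and $P-Z$ has a solution. Each wheel stays non-empty and connected after deleting $Z$, so it receives a single value. The only independent vertex covers of the path $u_1v_1u_2v_2$ are $\{u_1,u_2\}$ and $\{v_1,v_2\}$, and neither is independent in $P$. Thus an edge of this path avoids $Z$, and the wheels of $u$ and $v$ receive different values. Hence $G$ is $3$-colorable.
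\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Let $d=a-1$ and $\Omega=[a+7]\times[9]\times[3]$, and let $k=|\Omega|$. We call the elements of $\Omega$ \emph{roles}; they are the colors of the intended coloring. The roles with first coordinate $i$ form the $i$-th \emph{group}. Every vertex of our graph will have a \emph{palette}, which is a non-empty subset of one group.

Let $P$ be as in Lemma~\ref{lemma-robust}, and greedily find a proper coloring $\kappa:V(P)\to[9]$. We build a $d$-stack $T$ of height $\ell=4(k+a)2^k+4$, in which any vertex or edge of a piece can be selected. Two kinds of pieces are allowed.

The first kind is $P(i,Y)$, where $i\in[a+7]$ and $Y$ is a set of at most two roles outside the $i$-th group. Take a copy of $P$ and give each vertex $v$ the palette $\{(i,\kappa(v),t):t\in[3]\}$. For each edge $xy$ of this copy, add a clique on $|Y|$ new vertices adjacent to both $x$ and $y$, with palettes $\{c\}$ for $c\in Y$. For each palette $X$ occurring in the piece, choose at most $d$ anchors whose palettes are disjoint from $X$, and link all vertices with palette $X$ to them. All such choices are allowed.

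A \emph{conflict} in the $i$-th group is a tuple $(x,y,c,c')$ such that $xy$ is an edge of the copy of $P$ in a piece $P(i,Y)$, and
$$c=(i,\kappa(x),t),\qquad c'=(i,\kappa(y),t')$$
for values $t,t'$ that violate the demand of $xy$.

The second kind of piece is $M(\CC)$, where $\CC$ is a set of at most three conflicts in distinct groups whose edges are selected in the current position. It is a complete $k$-partite graph with parts $V_c$ for $c\in\Omega$. For each $(x,y,c,c')\in\CC$, the vertices of both $V_c$ and $V_{c'}$ have palette $\{c,c'\}$. The vertices of any other part $V_c$ have palette $\{c\}$. An anchor is \emph{admissible} for a part if its palette is disjoint from the palette of the part. In addition, for $(x,y,c,c')\in\CC$, the anchors $x$ and $y$ are admissible for $V_c$ (but not for $V_{c'}$). Each part has one vertex for every set of at most $d$ admissible anchors, including the empty set, and this vertex is linked to that set. This imitates the standard examples of graphs with large choice number~\cite{ert}.

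The pieces of the first kind are planar and have maximum degree at most $24$. Those of the second kind have size bounded in terms of $a$. By Lemma~\ref{lemma-stack}, $T$ is $K_{a,b}$-free and $K_h$-minor-free for some $b$ and $h$ depending only on $a$.

Suppose that $P$ has a solution $\sigma$. We color $T$ by roles so that each vertex receives a role from its palette. In $P(i,Y)$, give each $v\in V(P)$ the role $(i,\kappa(v),\sigma(v))$. Vertices with a one-element palette receive that element. It remains to color the parts $V_c$ and $V_{c'}$ for a conflict $(x,y,c,c')\in\CC$ in a piece $M(\CC)$. Since $\sigma$ is a solution, it is not the case that both $x$ has role $c$ and $y$ has role $c'$. As the palettes of $x$ and $y$ are disjoint, one of $c$ and $c'$ appears on neither of them. Give this role to $V_c$ and the other one to $V_{c'}$. The coloring is proper, so $\chi(T)\le k$.

Now assume that case (ii) of Lemma~\ref{lemma-robust} holds, and suppose for a contradiction that $T$ has a proper coloring $\phi$ with $k+a$ colors. Call a part of a piece $M(\CC)$ \emph{blocked} if each color used on it is also the color of an anchor admissible for it. A blocked part uses at least $a$ colors, since otherwise one of its vertices is linked to anchors of all the colors used on the part. Distinct parts use disjoint sets of colors, and $k+3(a-1)>k+a$. Therefore,
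\begin{equation}\label{eq-blocked}
\text{each piece $M(\CC)$ has at most two blocked parts.}
\end{equation}

The \emph{type} of a vertex is the pair consisting of its color and its palette. The \emph{record} of a position is the set of types of its anchors; it has at most $(k+a)2^k$ elements. Consider the positions whose length is at most four times the size of their record. The empty position is one of them. Among them, choose a position $\pi$ whose record $\Sigma$ is largest. There are at least four more levels after $\pi$, and
\begin{equation}\label{eq-record}
\text{all vertices in the four levels following $\pi$ have their types in $\Sigma$.}
\end{equation}
Here we refer only to the pieces that extend $\pi$. Indeed, selecting a vertex of a new type in such a piece would contradict the choice of $\pi$.

Call a color \emph{seen} if it appears in $\Sigma$. A role $c$ \emph{owns} a seen color $\tau$ if $c\in X$ for all $(\tau,X)\in\Sigma$. Consider the piece $M(\emptyset)$ that follows $\pi$. By~\eqref{eq-record}, if a part $V_c$ uses no color owned by $c$, then it is blocked. By~\eqref{eq-blocked}, we can thus assign distinct colors to at least $k-2$ roles so that each of them owns its color.

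Choose such an injective assignment $\gamma$ with the largest possible domain, and let $Y$ be the set of the remaining roles, so that $|Y|\le2$. The seen colors outside the image of $\gamma$ are \emph{spare}. There are at most $a+|Y|$ spare colors, and by the choice of $\gamma$, no role in $Y$ owns one.

For each spare color $\tau$, fix an anchor $z_\tau$ of $\pi$ with this color. At most $a+4$ groups contain a role of $Y$ or the palette of some $z_\tau$. Choose three other groups. Also fix a set $D$ of $d$ spare colors, or of all spare colors if there are fewer than $d$. At most $|Y|+1$ spare colors lie outside $D$.

We extend $\pi$ by one piece for each of the three chosen groups. For the $i$-th group, take $P(i,Y)$ with links chosen so that every vertex is adjacent to all colors of $D$. For the vertices of $P$ we can use the anchors $z_\tau$. For the vertices with palette $\{c\}$, where $c\in Y$, suitable anchors exist because $c$ owns no spare color.

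By~\eqref{eq-record}, every color on this piece is seen, and a color $\gamma(c)$ appears only on vertices whose palettes contain $c$. In particular, all vertices of the added cliques have spare colors. An edge of $P$ and its added clique form a clique on $|Y|+2$ vertices, while only $|Y|+1$ spare colors are available. Hence the vertices of $P$ with spare colors form an independent set $Z$. Every other vertex $v$ of $P$ has color $\gamma(i,\kappa(v),t_v)$ for some $t_v\in[3]$. By (ii), the values $t_v$ are not a solution of $P-Z$. Thus there is a conflict $(x,y,c,c')$ in this piece with
$$\phi(x)=\gamma(c)\qquad\text{and}\qquad\phi(y)=\gamma(c').$$
Select $xy$ and proceed to the next group.

Let $\CC$ consist of the three conflicts obtained, and consider the piece $M(\CC)$ in the fourth level after $\pi$. Let $(x,y,c,c')\in\CC$. By~\eqref{eq-record}, each color on $V_c$ is $\gamma(c)$, $\gamma(c')$, or a spare color $\tau$. These are the colors of the anchors $x$, $y$ and $z_\tau$, all of which are admissible for $V_c$. So $M(\CC)$ has three blocked parts, contrary to~\eqref{eq-blocked}. We conclude that $\chi(T)\ge k+a+1$.
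\end{proof}

\subsection{Short odd cycles}

The proof of Theorem~\ref{thm-odd} has three ingredients. The first is the bound on multicolorings of Kneser graphs with which Garey and Johnson excluded approximation factors below two for general graphs.

\begin{lemma}[Garey and Johnson~\cite{gj}]\label{lemma-kneser}
Let $k\ge6$. If each $3$-element subset of $[k]$ is assigned a set of four colors so that disjoint subsets receive disjoint sets, then at least $2k-4$ colors are used.
\end{lemma}

The second is a variant of the random construction of Erd\H{o}s~\cite{erdos}, of the kind used by Ne\v{s}et\v{r}il and R\"odl~\cite{nr}.

\begin{lemma}\label{lemma-sparse}
Let $R$ be a graph of girth greater than $g$, let $s$ be a positive integer and let $\varepsilon>0$. There exist a set $W$, partitioned into sets $W_1,\ldots,W_s$ of the same size $n\ge1$, and a graph $U$ of girth greater than $g$ on $W\times V(R)$, such that
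\begin{itemize}
\item $(w,r)(w,r')\in E(U)$ for all $w\in W$ and $rr'\in E(R)$, and
\item if $i\ne j$ and the sets $X\subseteq W_i$ and $X'\subseteq W_j$ have size at least $\varepsilon n$, then for all $r,r'\in V(R)$, some edge of $U$ joins $X\times\{r\}$ to $X'\times\{r'\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $n$ large and $q=n^{-1+1/(2g)}$. Start with a copy of $R$ on $\{w\}\times V(R)$ for each $w\in W$. Let $\Gamma$ be a random graph on $W$ with edge probability $q$. For each edge of $\Gamma$, add one edge between independent uniformly random vertices of the two corresponding copies.

The expected number of cycles of length at most $g$ in $\Gamma$ is at most $g(snq)^g=O(\sqrt n)$. For fixed $X,X',r,r'$, the number of edges between $X\times\{r\}$ and $X'\times\{r'\}$ is binomial with mean $\Omega(n^{1+1/(2g)})$. By Chernoff's bound, it is at most $n$ with probability $\exp(-\Omega(n^{1+1/(2g)}))$, and there are only $O(4^n)$ choices of $X,X',r,r'$. So with positive probability, all these numbers exceed $n$ and $\Gamma$ has at most $n$ cycles of length at most $g$.

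Delete one edge of each such cycle, together with the corresponding edge between the copies. A cycle of the resulting graph $U$ either lies in one copy of $R$, or its edges between copies give a closed trail in what remains of $\Gamma$. In both cases it is longer than $g$.
\end{proof}

The third ingredient provides the pieces. A homomorphism is \emph{locally injective} if it is injective on the neighborhood of each vertex. The encoding of truth values by pairs of equal or different colors follows Dvo\v{r}\'ak and Thomas~\cite{dt}. Short cycles are removed by Haj\'os sums, as in~\cite{dk}.

\begin{lemma}\label{lemma-base}
For all integers $k,g\ge4$, there exist an integer $h$ and a graph $R$ of girth greater than $g$ as follows. Given a $K_h$-minor-free graph $J$, a locally injective homomorphism $\lambda:J\to R$, and a partition of $V(J)$ into \emph{inner} and \emph{outer} vertices, it is NP-hard to distinguish between the following cases:
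\begin{itemize}
\item[\textrm{(i)}] $J$ has a proper coloring in which the inner vertices use colors from $[3]$ and the outer vertices use colors from $[k]\setminus[3]$;
\item[\textrm{(ii)}] $\chi(J)>k$, and the subgraph induced by the inner vertices is not $3$-colorable.
\end{itemize}
\end{lemma}
\begin{proof}
Satisfiability is NP-complete for formulas with a planar incidence graph in which each clause has two or three literals and each variable occurs three times~\cite{djpsy}. We first express such a formula by constraints on a plane graph $P$. Given any assignment of colors to $V(P)$, call an edge \emph{active} if its ends have different colors.

For each variable, take a triangle and require that its three edges are all active or all inactive. For each clause with $t$ literals, take a cycle of length $t+1$ and require one of its edges, called \emph{solid}, to be active. Assign the non-solid edges of these triangles and cycles to the occurrences of variables in clauses, following the drawing of the incidence graph.

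For each occurrence, take the square of a path $y_1\ldots y_m$, where $m=8$ if the occurrence is positive and $m=7$ if it is negated. For $1\le i\le m-2$, require that exactly one of $y_iy_{i+1}$ and $y_{i+1}y_{i+2}$ is active. Identify $y_1y_2$ with the assigned edge of the variable and $y_{m-1}y_m$ with the assigned edge of the clause. The square of a path is a triangulated disk with these two edges on its boundary, so this can be done in the plane.

If the constraints hold, with any number of colors, then declare a variable true when its edges are active. A non-solid edge of a clause is active exactly when its literal is true. A cycle cannot have exactly one active edge, so the formula is satisfied. Conversely, from a satisfying assignment we obtain the corresponding pattern of active edges on the variable triangles and clause cycles using three colors. On each path $y_1\ldots y_m$, contract the edges that are to be inactive. The image of $y_4$ contains none of $y_1,y_2,y_{m-1},y_m$, so the $3$-coloring extends along the contracted path. Hence all constraints can be met with three colors.

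Next, we build a graph $J_0$ from the vertices of $P$, the solid edges, and a gadget for each constraint on a triangle $xyz$ of $P$.
\begin{itemize}
\item To make exactly one of $xy$ and $yz$ active, add the edge $xz$ and a new vertex adjacent to $x$, $y$ and $z$.
\item To make all three edges active or all inactive, add a triangle $x'y'z$ with new vertices $x',y'$ and edges $xx'$ and $yy'$, and do the same for the other two cyclic shifts of $(x,y,z)$.
\end{itemize}
In both cases, a $3$-coloring of $x,y,z$ extends to a proper $3$-coloring of the gadget exactly when it meets the constraint. All vertices so far are inner. For each gadget, add a clique of $k-3$ outer vertices adjacent to all its vertices, including $x$, $y$ and $z$.

A proper $k$-coloring of $J_0$ uses at most three colors on each gadget, so it exists only if the formula is satisfiable. If the formula is satisfiable, then $J_0$ has a coloring as in (i). The maximum degree of $J_0$ is at most some $\Delta$ depending only on $k$.

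Finally, we remove the short cycles. By~\cite{erdos}, there is a graph $Q$ of girth greater than $g$ which is not $k$-colorable, while all its proper subgraphs are. Fix $uv\in E(Q)$. Every proper $k$-coloring of $Q-uv$ gives $u$ and $v$ the same color. Obtain $J$ by replacing each edge $xy$ of $J_0$, oriented arbitrarily, with a copy of $Q-uv$ in which $u$ is identified with $x$ and $v$ is joined to $y$. Fix a proper $k$-coloring of this copy in which $u$ has color $1$ if $x$ is inner, and color $4$ otherwise. A new vertex is inner if its color belongs to $[3]$, and outer otherwise.

A proper $k$-coloring of $J$ restricts to one of $J_0$. Conversely, consider any assignment of colors from $[3]$ to the inner vertices of $J_0$ and from $[k]\setminus[3]$ to the outer ones. Permuting the fixed colorings within these two sets extends it to such an assignment on $J$. In this extension, the only monochromatic edges are the edges $vy$ that come from monochromatic edges $xy$ of $J_0$. So (i) holds if the formula is satisfiable. For any formula, we can color the outer cliques of $J_0$ properly, and thus the outer vertices of $J$ induce a $(k-3)$-colorable graph. If the formula is not satisfiable, then $\chi(J)>k$, and (ii) follows.

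The graph $J$ is a subgraph of a clique-sum of $P$ and graphs of bounded size, so it is $K_h$-minor-free for a constant $h$. Let $R$ consist of $2\Delta-1$ copies of $Q$ sharing only the vertex $u$. Greedily find a proper edge-coloring of $J_0$ with $2\Delta-1$ colors. Let $\lambda$ map $V(J_0)$ to $u$, and map the new vertices on an edge of color $i$ to their counterparts in the $i$-th copy of $Q$. This is a locally injective homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-odd}]
Let $d=a-1$ and $K=k+d$, and note that $K\le2k-5$. Let $R$, $J$ and $\lambda$ be as in Lemma~\ref{lemma-base}. Put
$$m=|V(R)|,\qquad s=K\binom k3+1,\qquad\varepsilon=\frac1{2sm},$$
and let $W$, $W_1,\ldots,W_s$, $n$ and $U$ be given by Lemma~\ref{lemma-sparse}. These depend only on $a$, $k$ and $g$.

We build a $d$-stack $T$ whose levels are indexed by the elements of $W$, with those of $W_1$ first, then those of $W_2$, and so on. A piece is a copy of $J$ together with a $3$-element set $A\subseteq[k]$, called its \emph{triple}. Only single inner vertices are selected, and the triple of an anchor is the triple of its piece. For a vertex $y$ of a piece at level $w$, let $\mu(y)=(w,\lambda(y))$.

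The links of a piece at level $w$ with triple $A$ are specified as follows. For each $r\in V(R)$, choose two sets, each consisting of at most $d$ anchors $z$ such that $\mu(z)$ is adjacent to $(w,r)$ in $U$.
\begin{itemize}
\item The anchors in the first set have triples disjoint from $A$. All inner vertices $y$ with $\lambda(y)=r$ are linked to them.
\item The anchors in the second set have triple $A$. All outer vertices $y$ with $\lambda(y)=r$ are linked to them.
\end{itemize}
All choices of $A$ and of these sets are allowed.

By Lemma~\ref{lemma-stack}(a), $T$ excludes a fixed clique as a minor. Since $\mu$ is a homomorphism from $T$ to $U$, the graph $T$ has no odd cycle of length at most $g$.

Suppose that $y_1y_2y_3y_4$ is a $4$-cycle of $T$ and $y_1y_2$ is an edge of a piece. Since $U$ has no $4$-cycle, we may assume by symmetry that $\mu(y_1)=\mu(y_3)$. Then $y_3$ is at the same level as its neighbor $y_2$, and hence in the same piece. This contradicts the local injectivity of $\lambda$. Consequently, all edges of a subgraph $K_{a,a}$ of $T$ would be links, and its vertex at the latest level would be linked to $a>d$ anchors. So $T$ is $K_{a,a}$-free.

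If case (i) of Lemma~\ref{lemma-base} holds, then properly color each piece with colors from $[k]$ so that its inner vertices use its triple and its outer vertices avoid it. No link is monochromatic, so $\chi(T)\le k$.

Suppose now that case (ii) holds, and that $T$ has a proper coloring with $K$ colors. We construct a position in $s$ rounds, where round $j$ passes through the levels in $W_j$. The round produces a triple $A_j$, a color $c_j$, a vertex $r_j\in V(R)$, and a set $X_j\subseteq W_j$ of size at least $\varepsilon n$. For each $w\in X_j$, the anchor $z$ selected at level $w$ will have triple $A_j$ and color $c_j$, and will satisfy $\lambda(z)=r_j$. We ensure that the pairs $(A_j,c_j)$ are pairwise distinct. This is a contradiction, since $s>K\binom k3$.

Consider round $j$. Call a level $w\in W_j$ \emph{good} if for all $i<j$ and $r\in V(R)$, the vertex $(w,r)$ has a neighbor in $X_i\times\{r_i\}$. By Lemma~\ref{lemma-sparse}, fewer than $\varepsilon n$ levels fail this condition for each pair $(i,r)$. Hence at least $n/2$ levels are good. At a good level, for each $r\in V(R)$ and $i<j$, there is an anchor $z$ with triple $A_i$ and color $c_i$ such that $\mu(z)$ is adjacent to $(w,r)$.

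For each triple $A$, let
$$S(A)=\{c_i:i<j,\ A_i=A\},\qquad I(A)=S(A)\cap\bigcup_{B:\,B\cap A=\emptyset}S(B).$$
Thus every color in $I(A)$ was obtained both with the triple $A$ and with a triple disjoint from $A$. Consequently, for every set $D\subseteq I(A)$ of size at most $d$ and every good level, we can choose a piece at that level with triple $A$ in which every vertex, inner or outer, is linked to anchors of all colors in $D$. No color of $D$ appears on this piece.

If $|I(A)|\ge d$ for some $A$, then this gives a proper coloring of $J$ with $K-d=k$ colors, contrary to (ii). So $|I(A)|<d$ for all $A$. The sets $S(A)\setminus I(A)$ and $S(B)\setminus I(B)$ are disjoint whenever $A$ and $B$ are. As $K\le2k-5$, Lemma~\ref{lemma-kneser} gives a triple $A_j$ with $|S(A_j)\setminus I(A_j)|\le3$.

At each good level of $W_j$, choose a piece with triple $A_j$ on which no color of $I(A_j)$ appears. By (ii), its inner vertices use at least four colors. Hence one of them has a color outside $S(A_j)$, and we select it. At the other levels, choose the piece and the selection arbitrarily. At least $n/(2mK)\ge\varepsilon n$ of the vertices selected at good levels have the same color $c_j$ and the same image $r_j$ under $\lambda$. Let $X_j$ be the set of their levels. Since $c_j\notin S(A_j)$, the pair $(A_j,c_j)$ is new, and the round is complete.

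This contradiction shows that in case (ii), we have $\chi(T)\ge K+1=k+a$.
\end{proof}

\end{document}
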